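# The range of a planar random walk is a Wiener sausage up to a square-root error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bass and Rosen approximated the size of the range of a symmetric planar random walk with $2+\delta$ moments by Brownian functionals, with error $o(n/\log^k n)$ for every $k$. We show that a single functional, the area of a Wiener sausage of a suitable radius, achieves the error $n^{1/2}$ under four moments and $n^{2/p}$ under $p\in(2,4)$ moments, up to logarithms. Neither symmetry nor aperiodicity is needed. The estimate holds against every bounded test function, and in that form both exponents are optimal. We also show that the Bass–Rosen expansion holds to all orders, almost surely and in $L^1$, if and only if $E|X|^2\log^r(1+|X|)<\infty$ for all $r$.

## 1. Introduction

Let $S_n=X_1+\dots+X_n$ have i.i.d. steps distributed as $X$. Assume that $X$ has mean zero and identity covariance, and that its support generates a lattice $\Lambda\subset\mathbb R^2$. Every centred, genuinely two-dimensional walk on $\mathbb Z^2$ with finite variance has this form after a linear change of variables.

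Let $Q$ be a half-open fundamental parallelogram of $\Lambda$ centred at $0$, and let $v$ be its area. Put $R_n=\{S_0,\dots,S_n\}$. When the limit exists, set
$$c_X=\lim_{\lambda\downarrow0}\Big(v^{-1}\sum_{j\ge0}e^{-\lambda j}P(S_j=0)-\frac1{2\pi}\log\frac1\lambda\Big).$$

Let $W$ be a standard planar Brownian motion, $\varphi_t$ the density of $W_t$, and $W^{(n)}_t=W_{nt}/\sqrt n$. The renormalized self-intersection local times, normalized as in [3], are
$$\gamma_j(t,W)=\lim_{\delta\to0}\sum_{l=1}^j\binom{j-1}{l-1}\Big(-\int_0^\infty e^{-s}\varphi_{s+\delta}(0)\,ds\Big)^{j-l}\int_{0\le t_1\le\dots\le t_l\le t}\prod_{i=2}^l\varphi_\delta(W_{t_i}-W_{t_{i-1}})\,dt_1\cdots dt_l .$$
With $H_n=\frac1{2\pi}\log n+c_X$, define
$$\mathcal E_{k,n}=(\log n)^k\Big[\frac{v\,\#R_n}{n}+\sum_{j=1}^k(-H_n)^{-j}\gamma_j(1,W^{(n)})\Big].$$

### Previous results

Dvoretzky and Erdős [7] proved the law of large numbers for $\#R_n$, and Le Gall [9] found the limit law of its fluctuations. Le Gall [10] expanded the area of the Wiener sausage to all orders in terms of the $\gamma_j$.

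The best strong approximation of the planar range that I know of is the theorem of Bass and Rosen [3]:

> For a symmetric, strongly aperiodic walk on $\mathbb Z^2$ with identity covariance and $2+\delta$ moments, there is a coupling under which $\mathcal E_{k,n}\to0$ a.s. for every $k$.

In [4] they obtained a power rate for each individual renormalized intersection local time of the walk. This does not give a power rate for the range, because every truncation of the expansion has a logarithmic remainder. Recently Baccara and Ishak [1] expanded $E\#(R_n+A)$ to all logarithmic orders for finite sets $A$. They also assume symmetry and $2+\delta$ moments, and they ask whether the moment assumption can be relaxed.

### New results

Assume $E|X|^2\log(1+|X|)<\infty$. Then $c_X$ exists, by Lemma 5 below. Let $\gamma_E$ be Euler's constant and $\mathbb D(x,r)$ the closed disc. Put
$$\rho=\sqrt2\,e^{-\gamma_E-\pi c_X},\qquad A_n=R_n+Q,\qquad B_n=W[0,n]+\mathbb D(0,\rho),\qquad D_n(f)=\int_{A_n}f-\int_{B_n}f .$$
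Thus $D_n(1)=v\,\#R_n-|B_n|$. Define $\varepsilon(t)$ and $\tau_n>0$ by
$$\varepsilon(t)=E\big[|X|^2\log(1+|X|^2/t)\big],\qquad \tau_n=n\,\varepsilon(\tau_n).$$

**Theorem 1.** *There is an absolute constant $C_0$ with the following property. If $E|X|^2\log(1+|X|)<\infty$, then $S$ and $W$ can be constructed on one probability space so that, for every Borel $f$ with $|f|\le1$ and every $n\ge2$,*
$$E\max_{1\le k\le n}|D_k(f)|\le C\,\tau_n(\log n)^{C_0}.$$
*Here $C$ depends only on the law of $X$. Moreover, $D_n(f)=o(\tau_n(\log n)^{C_0+2})$ a.s. In particular, if $E|X|^p<\infty$ for some $2<p\le4$, then*
$$v\,\#R_n=|B_n|+o\big(n^{2/p}(\log n)^{C_0+2}\big)\quad\text{a.s.}$$

For simple random walk, $\Lambda=\sqrt2\,\mathbb Z^2$ and $c_X=\frac1{2\pi}\log8$. In the usual coordinates, $\#R_n$ therefore equals the area of the sausage of radius $e^{-\gamma_E}/\sqrt8$ around $2^{-1/2}W[0,n]$, up to an error $\sqrt n(\log n)^{O(1)}$.

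**Theorem 2 (optimality).** *For every coupling of $S$ and $W$, every radius $\rho>0$ and all large $n$,*
$$\sup_{|f|\le1}E\max_{1\le k\le n}|D_k(f)|\ge c\,n^{1/2}(\log n)^{-3}.$$
*If $X$ is symmetric and $P(|X|>r)\asymp r^{-p}$ with $2<p<4$, then the left side is at least $c\,n^{2/p}(\log n)^{-11}$, while $\tau_n=O(n^{2/p})$.*

**Theorem 3 (moment conditions for the expansion).**

*(a) If $E|X|^2\log^{k+C_0+3}(1+|X|)<\infty$, then $\mathcal E_{k,n}\to0$ a.s. and in $L^1$ under the coupling of Theorem 1.*

*(b) Let $k\ge2$. If $\mathcal E_{k,n}\to0$ in $L^1$ for some coupling and some real constant in place of $c_X$, then $E|X|^2\log^r(1+|X|)<\infty$ for all $0<r<k-1$.*

*Hence the expansion can be made to hold for all $k$, a.s. and in $L^1$, if and only if $E|X|^2\log^r(1+|X|)<\infty$ for all $r>0$.*

The powers of the logarithm are not optimized. Theorem 2 makes no claim about the single function $f\equiv1$, and Theorem 3(b) makes no claim about almost sure convergence alone.

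### Method

We reveal both paths by repeated bisection. Under four moments, the conditional hitting probabilities of the two paths on a time interval of length $t$ differ by about $\sqrt t$ in $L^1(\mathbb R^2)$. This is where the choice of $\rho$ matters. Bisecting the interval changes the conditional expectation of $D_n(f)$ by about the same amount. These changes are martingale differences, so each scale contributes about $\sqrt{n/t}\cdot\sqrt t=\sqrt n$.

The bisection coupling follows the idea of Komlós, Major and Tusnády [8]. Dyadic decompositions of the range go back to Le Gall [9], and conditioning a sausage on a skeleton is used in [5]. Laplace inversion for pinned sausages appears in Uchiyama [12].

## 2. Estimates for the walk

Until Section 6 we assume $E|X|^2\log(1+|X|)<\infty$. Constants $C,c>0$ may depend on the law of $X$. For $t\ge1$ put
$$L=\log(t+2),\qquad M=t\varepsilon(t),\qquad \mu=\mu(t)=1+E[|X|^3;|X|^2\le t].$$
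We write $F\preceq G$ if $F\le CL^aG$ for an absolute constant $a$. The symbol $O^*(G)$ denotes a quantity of modulus $\preceq G$.

### Elementary bounds

The function $\varepsilon(t)$ decreases and $t\varepsilon(t)$ increases. Since $\log(1+y)\ge\frac12\min(1,y)$, we have, using Cauchy–Schwarz for $\mu$,
$$E[|X|^4;|X|^2\le t]+tE[|X|^2;|X|^2>t]\le2M,\qquad M\ge c,\qquad \mu^2\le CM\le Ct. \tag{1}$$
It follows that $\tau_n$ is well defined and increasing, that $\tau_n/n$ decreases, and that
$$\tau_n\ge c\sqrt n,\qquad \varepsilon(t)\min(1,t/\tau_n)\le\tau_n/n,\qquad \mu(n)\le C\tau_n/\sqrt n. \tag{2}$$
For the last bound, split at $|X|^2=\tau_n$. The two parts are at most $C(\tau_n\varepsilon(\tau_n))^{1/2}$ and $C\sqrt n\,\varepsilon(\tau_n)$.

Suppose that $E|X|^p<\infty$ with $2<p\le4$, or that $P(|X|>r)=O(r^{-p})$ with $2<p<4$. Then $\varepsilon(t)\le Ct^{1-p/2}$, so $\tau_n=O(n^{2/p})$. If $E|X|^2\log^r(1+|X|)<\infty$ with $r\ge1$, splitting at $|X|^4=t$ gives $\varepsilon(t)\le CL^{1-r}$. Hence
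$$\tau_n=O\big(n(\log n)^{1-r}\big). \tag{3}$$

We work with $Y_t=S_{N_t}$, where $N$ is an independent rate-one Poisson process, and put $p_t(x)=v^{-1}P(Y_t=x)$. We have
$$P\Big(\sup_{s\le t}|Y_s|>\sqrt t\,L\Big)\le C\varepsilon(t). \tag{4}$$
Indeed, a jump longer than $\sqrt t$ occurs with probability at most $2\varepsilon(t)$. The other jumps have total drift at most $2\sqrt t$. Each coordinate $Z$ of their compensated sum satisfies $Ee^{\pm2Z_t/\sqrt t}\le C$. Doob's inequality bounds the remaining probability by $Ce^{-L}\le C\varepsilon(t)$.

Call a random variable $Z\ge0$ *$t$-bounded* if $\|Z\|_r\le Crt$ for all $r\ge1$. The areas $|Y[0,t]+Q|\le v(1+N_t)$ and $|B_t|\le\pi(\rho+\sup_{s\le t}|W_s|)^2$ are $t$-bounded, and so are their conditional expectations. For $t$-bounded $Z$ and any event $F$, truncation at $CtL$ gives
$$E[Z;F]\preceq tP(F)+1,\qquad EZ^2\preceq tEZ+1. \tag{5}$$

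### Fourier estimates

Let $\mathbb T$ be a centred fundamental parallelogram of the dual lattice $\{\xi:\xi\cdot\Lambda\subset2\pi\mathbb Z\}$. Put $\psi(\xi)=1-Ee^{i\xi\cdot X}$ and $q(\xi)=|\xi|^2/2$. Then
$$p_t(x)=(2\pi)^{-2}\int_{\mathbb T}e^{-i\xi\cdot x-t\psi(\xi)}\,d\xi .$$
Since the support of $X$ generates $\Lambda$, we have $c|\xi|^2\le\operatorname{Re}\psi\le|\psi|\le q$ on $\mathbb T$. In particular $p_t\le C/t$, and $|\arg\psi|\le\theta_0$ for some $\theta_0<\pi/2$.

Fix $\theta_1\in(\pi/2,\pi-\theta_0)$ and let $\Sigma=\{\lambda\ne0:|\arg\lambda|\le\theta_1\}$. For $\lambda\in\Sigma\cup\{0\}$ and $\xi\in\mathbb T$,
$$|\lambda+\psi|\asymp|\lambda+q|\asymp\omega:=|\lambda|+|\xi|^2 .$$

Fix $t\geq1$, and define $d=\psi-q$,
$$\kappa(\xi)=\tfrac i6E[(\xi\cdot X)^3;|X|^2\le t],\qquad w(\xi)=M|\xi|^2+E\big[|X|^2\min(1,|\xi||X|);|X|^2>t\big].$$
Taylor's formula gives
$$|d|+|\xi||\nabla d|\le C|\xi|^2E\big[|X|^2\min(1,|\xi||X|)\big]. \tag{6}$$
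Applying Cauchy–Schwarz and (1), and then taking one more Taylor term on $\{|X|^2\le t\}$, we get
$$|d|+|\xi||\nabla d|\le C|\xi|^2\sqrt w,\qquad |d-\kappa|+|\xi||\nabla(d-\kappa)|\le C|\xi|^2w. \tag{7}$$
By (1) and integration in polar coordinates,
$$w\le CM(|\xi|^2+1/t),\qquad \int_{|\xi|^2\le1/t}w\,|\xi|^{-2}\,d\xi\le C\varepsilon(t). \tag{8}$$

For $s>0$ let $e_s$ be the inverse Fourier transform on $\mathbb R^2$ of $-s\kappa e^{-sq}$. The truncation level in $\kappa$ remains $t$. Then
$$|e_s(x)|\le C\mu s^{-1/2}(1+|x|/\sqrt s)^3\varphi_s(x). \tag{9}$$

**Lemma 4.** *For $x\in\Lambda$ and $|x'-x|\le\operatorname{diam}Q$,*
$$|p_t(x)-\varphi_t(x')|\preceq\mu t^{-1/2}\varphi_t(x')+\varepsilon(t)/t .$$

*Proof.* By (7), on $\mathbb T$,
$$|e^{-t\psi}-e^{-tq}(1-t\kappa)|\le C(t|\xi|^2+t^2|\xi|^4)\,w\,e^{-ct|\xi|^2}.$$
By (8) the right side has integral $O(M/t^2)$. The Gaussian terms contribute $O(t^{-2})$ outside $\mathbb T$. Thus $p_t(x)=\varphi_t(x)+e_t(x)+O(\varepsilon(t)/t)$.

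If $|x|\le\sqrt tL$, use (9) and $\varphi_t(x)/\varphi_t(x')=1+O(L/\sqrt t)$. Otherwise $\varphi_t(x)$, $\varphi_t(x')$ and $e_t(x)$ are all $O(t^{-2})$. ∎

Let $G_\lambda,u_\lambda,\hat e_\lambda$ be the Laplace transforms in $s$ of $p_s,\varphi_s,e_s$. Their Fourier symbols are $1/(\lambda+\psi)$, $1/(\lambda+q)$ and $-\kappa/(\lambda+q)^2$, and they continue analytically to $\Sigma$. Explicitly, for $x\neq0$,
$$u_\lambda(x)=\pi^{-1}K_0(\sqrt{2\lambda}\,|x|),\qquad \hat e_\lambda=\kappa(i\nabla)\,\partial_\lambda u_\lambda .$$
Write $g(\lambda)=G_\lambda(0)$, and write $u_\lambda(\rho)$ for the value of $u_\lambda$ at $|x|=\rho$.

**Lemma 5.** *The constant $c_X$ exists. For $\lambda\in\Sigma$ with $|\lambda|\ge1/t$, the following hold.*

*(i) $|g(\lambda)|\ge c/(1+|\lambda|)$ and $|u_\lambda(\rho)|\ge ce^{-C\sqrt{|\lambda|}}$.*

*(ii) If $|\lambda|\le1$, then $|g(\lambda)-u_\lambda(\rho)|\preceq M|\lambda|$.*

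*(iii) Let $\|\cdot\|$ be the $\ell^1$ norm on $\{x\in\Lambda:0<|x|\le4\sqrt tL\}$, and let $r_\lambda=G_\lambda-u_\lambda-\hat e_\lambda$. Then*
$$\|G_\lambda\|+\|u_\lambda\|\preceq t,\qquad\|\hat e_\lambda\|\preceq\mu\sqrt t,\qquad\|r_\lambda\|\preceq M .$$

*Proof.* (i) For fixed $\lambda$, the values $\lambda+\psi(\xi)$ lie in a sector of opening $\theta_0+\theta_1<\pi$. Hence $|g(\lambda)|\ge c\int_{\mathbb T}|\lambda+\psi|^{-1}$. The second bound follows from the asymptotics of $K_0$ at $0$ and $\infty$, since $K_0$ has no zeros in the right half-plane.

(ii) Put
$$\sigma_\lambda=\frac1{\lambda+\psi}-\frac1{\lambda+q}+\frac\kappa{(\lambda+q)^2}=\frac{\kappa-d}{(\lambda+q)^2}+\frac{d^2}{(\lambda+q)^2(\lambda+\psi)} .$$
By (7), for all $\lambda\in\Sigma\cup\{0\}$,
$$|\sigma_\lambda|\le Cw/\omega,\qquad|\nabla_\xi\sigma_\lambda|\le Cw/\omega^{3/2},\qquad|\partial_\lambda\sigma_\lambda|\le Cw/\omega^2. \tag{10}$$
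For $|\lambda|\le1$, polar coordinates give
$$g(\lambda)=\frac1{2\pi}\log\frac1\lambda+\text{const}+\frac{J(\lambda)}{(2\pi)^2}+O(|\lambda|),\qquad J(\lambda)=\int_{\mathbb T}\Big(\frac1{\lambda+\psi}-\frac1{\lambda+q}\Big)d\xi. \tag{11}$$
Since $\kappa$ is odd, $J(\lambda)=\int_{\mathbb T}\sigma_\lambda$. By (8), (10) and dominated convergence, $J(0+)=\int_{\mathbb T}\sigma_0$ exists. As $g(\lambda)=v^{-1}\sum_j(1+\lambda)^{-j-1}P(S_j=0)$ for $\lambda>0$, the constant $c_X$ exists and is the limiting constant in (11).

Now estimate $\int_{\mathbb T}|\sigma_\lambda-\sigma_0|$. The region $|\xi|^2\le1/t$ contributes at most $C\varepsilon(t)\le CM|\lambda|$. Elsewhere the integrand is at most $CM|\lambda|/|\xi|^2$. Therefore
$$g(\lambda)=\tfrac1{2\pi}\log\tfrac1\lambda+c_X+O^*(M|\lambda|).$$
By the choice of $\rho$ and the expansion $K_0(z)=-\log(z/2)-\gamma_E+O(|z|^2(1+|\log z|))$, the same formula holds for $u_\lambda(\rho)$.

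(iii) Let $\chi$ be smooth, supported in the interior of $\mathbb T$, and equal to $1$ near $0$. The functions $(1-\chi)/(\lambda+q)$ and $(1-\chi)\kappa/(\lambda+q)^2$ have fourth derivatives of $L^1(\mathbb R^2)$ norm $O(1)$ and $O(\mu)$, respectively. Away from $0$, their inverse transforms are therefore $O(|x|^{-4})$ and $O(\mu|x|^{-4})$.

Since $\int_{\mathbb T}\omega^{-1}\le CL$, we get $|G_\lambda|+|u_\lambda|\le CL$ on $\Lambda\setminus\{0\}$. Parseval's identity gives $\sum_{x\ne0}|\hat e_\lambda(x)|^2\le C\mu^2L$. The first two bounds follow.

Up to $O(\mu|x|^{-4})$, $r_\lambda(x)$ is the inverse transform on $\mathbb T$ of the periodic $C^1$ function $\chi\sigma_\lambda+(1-\chi)/(\lambda+\psi)$. By (8) and (10), the gradient of this function is $O(M(1+\omega^{-1/2}))$. Parseval's identity gives $\sum_{x\ne0}|x|^2|r_\lambda(x)|^2\le CM^2L$, and Cauchy–Schwarz gives $\|r_\lambda\|\preceq M$. ∎

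## 3. Hitting probabilities of bridges

For $x\in\mathbb R^2$ define
$$a_t(x;y,z)=P\big(x\in Y[0,t]+Q\mid Y_0=y,\ Y_t=z\big),$$
$$b_t(x;y,z)=P\big(x\in W[0,t]+\mathbb D(0,\rho)\mid W_0=y,\ W_t=z\big).$$
The Gaussian tail of the maximum of a Brownian bridge gives
$$b_t(x;y,z)\le C\exp\big(-c\,(|x-y|-|y-z|-\rho)_+^2/t\big). \tag{12}$$

**Lemma 6.** *Suppose $|y-z|\le\sqrt tL$, $1\le h\le\sqrt t$ and $|y-y'|,|z-z'|\le h$. Then*
$$|b_t(x;y,z)-b_t(x;y',z')|\preceq h\Big(\frac1{1+|x-y|}+\frac1{1+|x-z|}+\frac1{\sqrt t}\Big).$$
*The integral of the left side over $x\in\mathbb R^2$, and its sum over $x\in\Lambda$, are both $\preceq h\sqrt t$.*

*Proof.* By time reversal it suffices to change only the starting point, provided we allow the endpoints to be $3\sqrt tL$ apart. Put $r=|x-y|$. The bound is trivial if $r\le8(\rho+h)$. Otherwise let $s=\min(r^2,t)/(16L)^2$.

Up to time $s$, the mean of either bridge moves by at most $3L\sqrt s\le r/4$. Its centred part stays within $r/2$ of the origin, except with probability $O(1/t)$. So either bridge hits $\mathbb D(x,\rho)$ before time $s$ with probability $O(1/t)$.

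The two Gaussian laws at time $s$ are at total variation distance $O(h/\sqrt s)$. After time $s$ the bridges have the same transition kernel. This proves the pointwise bound. The integral and the sum follow using (12). ∎

**Proposition 7.** *There is a function $\eta_t\ge0$ on $\Lambda$ with $E\eta_t(Y_t)\preceq M$ such that, whenever $|z|\le\sqrt tL$ and $p_t(z)>0$,*
$$\|a_t(\cdot\,;0,z)-b_t(\cdot\,;0,z)\|_{L^1(\mathbb R^2)}\preceq\mu\sqrt t+\eta_t(z).$$

*Proof.* For bounded $t$, take $\eta_t$ to be the left side. So assume that $t$ is large. Let
$$\mathcal B=\{x\in\Lambda:(1+2\rho)L^2\le|x|\le4\sqrt tL\}.$$
For $x,y\in\mathcal B$ and $z=x+y$, put
$$\alpha(x,y)=a_t(x;0,z)\,p_t(z),\qquad\beta(x,y)=b_t(x;0,z)\,\varphi_t(z).$$
Let $\pi_x$ be the law of the time at which $W$ first hits $\mathbb D(x,\rho)$. Its Laplace transform is $u_\lambda(x)/u_\lambda(\rho)$. Set
$$\tilde\beta(x,y)=\int_0^t\big(\varphi_{t-s}(y)+e_{t-s}(y)\big)\,\pi_x(ds)+\int_0^te_{t-s}(x)\,\pi_y(ds).$$

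*Step 1: $\sum_{x,y\in\mathcal B}|\alpha-\tilde\beta|\preceq M$.* Regard $\alpha-\tilde\beta$ as a continuous function of time, with $\kappa,x,y$ held fixed. By the strong Markov property its Laplace transform is
$$F(\lambda)=\frac{G_\lambda(x)G_\lambda(y)}{g(\lambda)}-\frac{u_\lambda(x)u_\lambda(y)+u_\lambda(x)\hat e_\lambda(y)+\hat e_\lambda(x)u_\lambda(y)}{u_\lambda(\rho)} .$$
This is analytic on $\Sigma$. It is $O(1/|\lambda|)$ at infinity: the first term by Lemma 5(i), and the second because $|x|,|y|>\rho$. We may therefore invert along the boundary $\mathcal C$ of $\Sigma\cap\{|\lambda|\ge1/t\}$:
$$\alpha-\tilde\beta=\frac1{2\pi i}\int_{\mathcal C}e^{\lambda t}F(\lambda)\,d\lambda .$$
Dropping the subscript $\lambda$, we have
$$G\otimes G-u\otimes u-u\otimes\hat e-\hat e\otimes u=\hat e\otimes\hat e+r\otimes G+(u+\hat e)\otimes r .$$
By Lemma 5(iii) and (1), this has $\ell^1(\mathcal B^2)$ norm $\preceq Mt$. Parts (i) and (ii) of that lemma then give
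$$\sum_{x,y\in\mathcal B}|F(\lambda)|\preceq\begin{cases}Mt+M|\lambda|t^2,&|\lambda|\le1,\\ t^2e^{C\sqrt{|\lambda|}},&|\lambda|>1.\end{cases}$$
On $\mathcal C$ we have $|e^{\lambda t}|\le Ce^{-c|\lambda|t}$. Integration proves Step 1.

*Step 2: comparison of $\tilde\beta$ with $\beta$.* For $y\in\mathcal B$, $0<s\le t$ and $|h|\le\rho$, we claim that
$$|\varphi_s(y+h)-\varphi_s(y)|+|e_s(y)|\preceq\frac\mu{|y|}\varphi_s(y+h)+t^{-3}. \tag{13}$$
If $s\ge|y|^2/L^2$, then $\varphi_s(y)/\varphi_s(y+h)=1+O(L^2/|y|)$, and (9) gives the claim. Otherwise $m=|y|^2/s>L^2$, and each term on the left is at most $C\mu m^3e^{-m/8}=O(t^{-3})$.

If $T$ is the hitting time of $\mathbb D(x,\rho)$, then $\beta(x,y)=E[\varphi_{t-T}(y+x-W_T);T<t]$. Apply (13) with $h=x-W_T$, and again with the roles of $x$ and $y$ exchanged. Since $\beta(x,y),\beta(y,x)\le\varphi_t(z)$, we obtain
$$|\tilde\beta-\beta|\preceq\mu\big(|x|^{-1}+|y|^{-1}\big)\varphi_t(z)+t^{-3}.$$

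*Step 3: conclusion.* Fix $|z|\le\sqrt tL$ and write $a(x),b(x)$ for the two hitting probabilities. We have
$$p_t(z)|a(x)-b(x)|\le|\alpha-\beta|+|p_t(z)-\varphi_t(z)|.$$
Sum over those $x$ with $x,z-x\in\mathcal B$. Steps 1 and 2 and Lemma 4 give
$$p_t(z)\sum_x|a(x)-b(x)|\preceq\mu\sqrt t\,\varphi_t(z)+\zeta(z),\qquad\text{where }\zeta\ge0\text{ and }\sum_{|z|\le\sqrt tL}\zeta(z)\preceq M .$$
After enlarging $\zeta$, we may replace $\varphi_t(z)$ by $p_t(z)$ here, because Lemma 4 gives
$$\mu\sqrt t\sum_{|z|\le\sqrt tL}|p_t(z)-\varphi_t(z)|\preceq\mu^2+\mu\sqrt t\,\varepsilon(t)\preceq M .$$

Apart from $O(L^4)$ points near $0$ and $z$, the omitted $x$ satisfy $|x|>3\sqrt tL$. Their contribution to $\sum b(x)$ is $O(1)$ by (12). Put
$$\eta_t(z)=\frac{\zeta(z)}{p_t(z)}+\sum_{|x|>3\sqrt tL}a(x)$$
for the values of $z$ under consideration, and $\eta_t=0$ elsewhere. By (4) and (5), $E\eta_t(Y_t)\preceq M$.

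This proves the bound for the sum over $x\in\Lambda$. The function $a$ is constant on each cell $x+Q$, and $b(x+h)=b_t(x;-h,z-h)$. By Lemma 6, passing from the sum to the integral costs $O^*(\sqrt t)$. ∎

## 4. The coupling

**Lemma 8.** *Let $t\ge2$ and $\Xi=Y_{t/2}-\frac12Y_t$. Let $U$ be an independent uniform random variable. There is a function $\Theta$ of $(Y_{t/2},Y_t,U)$ that has density $\varphi_{t/4}$, is independent of $Y_t$, and satisfies $|\Xi-\Theta|\preceq\mu(t)$ outside an event of probability $\preceq\varepsilon(t)$.*

*Proof.* Choose $\delta=CL^a\mu/\sqrt t$ that bounds the relative errors in Lemma 4 at times $t$ and $t/2$. If $\delta>1/16$, then $1\preceq\varepsilon(t)$ by (1), and an independent $\Theta$ suffices. So assume $\delta\le1/16$.

Let $V$ be independent and uniform on $Q$, and let $\nu_z$ be the conditional density of $\Xi+V$ given $Y_t=z$. If $x\in\Lambda$ and $z/2+y\in x+Q$, then
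$$p_t(z)\nu_z(y)=p_{t/2}(x)\,p_{t/2}(z-x),\qquad\varphi_t(z)\varphi_{t/4}(y)=\varphi_{t/2}(z/2+y)\,\varphi_{t/2}(z/2-y).$$
Apply Lemma 4 to the three factors $p$. In particular, $\varphi_t(z)\le2p_t(z)+O^*(\varepsilon(t)/t)$. We get
$$p_t(z)\,|\nu_z(y)-\varphi_{t/4}(y)|\le8\delta\,p_t(z)\varphi_{t/4}(y)+O^*(\varepsilon(t)/t^2).$$
Use this for $|y|,|z|\le C\sqrt tL$, and use (4) and Gaussian tails elsewhere. It follows that
$$\eta(z):=\int\big(|\nu_z-\varphi_{t/4}|-8\delta\varphi_{t/4}\big)_+\quad\text{satisfies}\quad E\eta(Y_t)\preceq\varepsilon(t).$$

Let $\mathcal N$ be the law with density $\varphi_{t/4}$. Considering a closed set $F$ and its complement, we find
$$\nu_z(F)\le\mathcal N(F)+8\delta\min\big(\mathcal N(F),1-\mathcal N(F)\big)+\eta(z).$$
Let $F^r$ be the closed $r$-neighbourhood of $F$, and $\Phi$ the standard normal distribution function. The Gaussian isoperimetric inequality [6] states that
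$$\mathcal N(F^r)\ge\Phi\big(\Phi^{-1}(\mathcal N(F))+2r/\sqrt t\big).$$
Since $\Phi'\ge\frac23\min(\Phi,1-\Phi)$, for $0\le b\le\frac12$ we have
$$\Phi(s+3b)\ge\Phi(s)+b\min(\Phi(s),1-\Phi(s)).$$
Therefore $\nu_z(F)\le\mathcal N(F^{r})+\eta(z)$ for all closed $F$, with $r=12\delta\sqrt t$.

By Strassen's theorem [11], there is then a coupling of $\nu_z$ and $\mathcal N$ in which the distance exceeds $r$ with probability at most $\eta(z)$. Use $U$ to generate $V$, and then to sample $\Theta$ from this coupling given $\Xi+V$. The conditional law of $\Theta$ given $Y_t=z$ is $\mathcal N$ for every $z$. ∎

A *dyadic interval* is an interval $I=[I^-,I^+]=[jt,(j+1)t]$ with $j\ge0$ an integer and $t\in\{1,2,4,\dots\}$. For each such $I$ with $|I|\ge2$, apply Lemma 8 to the increments of $Y$ on $I$, using independent uniform variables $U_I$. This gives $\Xi_I$ and $\Theta_I$.

Let $T_I$ be the tent function supported on $I$ with value $1$ at the midpoint. Since $Y_s/s\to0$ a.s., we have $Y_k=\sum_I\Xi_IT_I(k)$ for integers $k\ge0$. Define
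$$W_k=\sum_I\Theta_IT_I(k),$$
and interpolate between integer times by independent Brownian bridges.

Let $n$ be a power of two and $\mathcal P$ a partition of $[0,n]$ into dyadic intervals. Let $\mathcal F_{\mathcal P}$ be generated by:

- the values of $Y$ at the endpoints of members of $\mathcal P$ and on $[n,\infty)$;
- the variables $U_J$ for those $J$ not contained in a member of $\mathcal P$.

**Lemma 9.** *$W$ is a standard Brownian motion, and its values at the endpoints of members of $\mathcal P$ are $\mathcal F_{\mathcal P}$-measurable. Given $\mathcal F_{\mathcal P}$, the pairs $(Y|_I,W|_I)$, $I\in\mathcal P$, are independent. The conditional law of each pair depends only on $I$, $Y_{I^\pm}$ and $W_{I^\pm}$. Its marginals are the random walk bridge and the Brownian bridge with these endpoints.*

*Proof.* Given $\mathcal F_{\mathcal P}$, the paths $Y|_I$, $I\in\mathcal P$, are independent bridges, and the remaining $U_J$ are independent of them. By Lemma 8, for $I\in\mathcal P$ the conditional density of $\Theta_I$ is $\varphi_{|I|/4}$. Also, $\Theta_I$ becomes measurable once $I$ is bisected.

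Bisect one interval at a time. We see that, given $\mathcal F_{\mathcal P}$, the variables $\Theta_J$ with $J$ contained in a member of $\mathcal P$ are independent with densities $\varphi_{|J|/4}$. Taking $\mathcal P=\{[0,n]\}$ and letting $n\to\infty$, all the $\Theta_J$ are independent. The definition of $W$ is then Lévy's construction on the half-line.

If $J$ is not contained in a member of $\mathcal P$, then $\Theta_J$ is $\mathcal F_{\mathcal P}$-measurable. If it is, then $T_J$ vanishes at all endpoints of members of $\mathcal P$. This proves the measurability claim.

Finally, $W|_I$ minus its linear interpolation is built only from the $\Theta_J$ with $J\subset I$ and the unit bridges in $I$. This gives the remaining assertions. ∎

## 5. Proof of Theorem 1

Since $\tau_{2n}\le2\tau_n$, we may take $n$ to be a power of two. Put $\tau=\tau_n$, $\nu=\tau/\sqrt n\ge c$ and $\ell=\log(n+2)$. **In this section $\preceq$ hides powers of $\ell$.**

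We may replace $A_k$ by $Y[0,k]+Q$ in the definition of $D_k(f)$. The cost is at most $vE\max_{k\le n}|N_k-k|\le2v\sqrt n\le C\tau$.

We measure errors with the function
$$\Psi(x)=\min(|x|,\,x^2/\tau).$$
It satisfies $|x|\le\tau+\Psi(x)$ and $\Psi(x_1+\dots+x_m)\le m^2\sum_i\Psi(x_i)$. By (5) and (2), if $\eta$ is $t$-bounded and $E\eta\preceq t\varepsilon(t)$, then
$$E\Psi(\eta)\le\min(E\eta,\,E\eta^2/\tau)\preceq t\tau/n. \tag{14}$$

### Step 1. Distance between the paths

Let $t\le n$ be a power of two and $k\le n$ a multiple of $t$. We claim that
$$|Y_k-W_k|\preceq\nu\quad\text{outside an event of probability}\preceq\varepsilon(t). \tag{15}$$
In the sum $Y_k-W_k=\sum_J(\Xi_J-\Theta_J)T_J(k)$, only lengths $s=|J|>t$ contribute, each at most once.

Apply Lemma 8 to the $O(\ell)$ terms with $s\le n^3$. The exceptional probabilities sum to $O^*(\varepsilon(t))$. For $s\le n$ we have $\mu(s)\le C\nu$ by (2). For $s>n$,
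$$T_J(k)\,\mu(s)\le C\frac ns\cdot\frac{\tau_s}{\sqrt s}\le\frac{C\tau}{\sqrt s}\le C\nu .$$

The terms with $s>n^3$ have total $L^2$ norm at most $C\sum_sn/\sqrt s\le Cn^{-1/2}$. Their sum exceeds $1$ with probability at most $C/n\le C\varepsilon(t)$. This proves (15).

### Step 2. One interval

For a dyadic $I\subset[0,n]$ of length $t$, put
$$a_I=a_t(\cdot\,;Y_{I^-},Y_{I^+}),\qquad b_I=b_t(\cdot\,;W_{I^-},W_{I^+}),\qquad\Delta_I=\|a_I-b_I\|_{L^1(\mathbb R^2)} .$$
Let $O_I$ be the union of the two discs of radius $\sqrt t\,\ell+\rho+\operatorname{diam}Q$ centred at $Y_{I^-}$ and $W_{I^-}$. Put $o_I=\int_{O_I^c}(a_I+b_I)$. We claim that
$$Eo_I\preceq t\varepsilon(t),\qquad E\Psi(\Delta_I)\preceq t\tau/n. \tag{16}$$

By Lemma 9, $a_I$ and $b_I$ are the conditional expectations of the indicators of $Y(I)+Q$ and $W(I)+\mathbb D(0,\rho)$. So $\Delta_I$ is $t$-bounded, and the first bound follows from (4), Gaussian tails and (5).

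For the second bound, let $h$, with $1\le h\preceq\nu$, be the deterministic bound on the distance in (15). We show that
$$\Delta_I\preceq\nu\sqrt t+\eta_I\qquad\text{for some }\eta_I\ge0\text{ with }E\eta_I\preceq t\varepsilon(t).$$
If $h>\sqrt t$, this follows by truncating $\Delta_I$ at $CtL$. Otherwise, consider the event on which $|Y_{I^+}-Y_{I^-}|\le\sqrt tL$ and $|Y_{I^\pm}-W_{I^\pm}|\le h$. On this event use Proposition 7 and Lemma 6. Its complement has probability $\preceq\varepsilon(t)$, and there we use (5).

Replacing $\eta_I$ by $\min(\eta_I,\Delta_I)$, we may assume that $\eta_I$ is $t$-bounded. Now (16) follows from (14) and $\Psi(\nu\sqrt t)\le t\tau/n$.

Summing over all dyadic $I\subset[0,n]$ gives
$$E\,\Gamma\preceq\tau,\qquad\text{where }\Gamma=\sum_I\Psi(\Delta_I). \tag{17}$$

### Step 3. Bounded overlap

For $t=2,4,\dots,n$, let $\mathcal I_t$ consist of the dyadic subintervals of $[0,n]$ of length $t$ or $t/2$. We claim that there is an event $\Omega$, with $P(\Omega^c)\le Cn^{-2}$, on which the following holds:

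> For every $t$ and every $I\in\mathcal I_t$, the set $O_I$ meets $O_J$ for at most $K=C\ell^4$ intervals $J\in\mathcal I_t$.

Consider either of the sequences $(Y_{jt/2})_{j\le2n/t}$ and $(W_{jt/2})_{j\le2n/t}$. Since $p_s,\varphi_s\le C/s$, the expected number of visits to a disc of radius $C\sqrt t\,\ell$, from any starting point, is at most some integer $m\le C\ell^3$.

By Markov's inequality and the strong Markov property, more than $2mr$ visits occur with probability at most $2^{-r}$. Take $r=\lceil10\ell\rceil$. Apply this to the visits, from each index onward, to the disc centred at the term with that index. A union bound over the indices and over $t$ proves the claim.

### Step 4. The martingale

Fix $1\le k\le n$. Let $\mathcal Q_0$ be the partition of $[0,k]$ into maximal dyadic intervals. It has at most one interval of each length. Starting from $\mathcal Q_0$, repeatedly bisect the leftmost longest interval until all intervals have length one.

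Complete each resulting partition $\mathcal Q$ by one fixed dyadic partition of $[k,n]$, and write $\mathcal F_{\mathcal Q}$ for the associated $\sigma$-field. By Lemma 9,
$$m_{\mathcal Q}:=E[D_k(f)\mid\mathcal F_{\mathcal Q}]=\int f\,\Big(\prod_{J\in\mathcal Q}(1-b_J)-\prod_{J\in\mathcal Q}(1-a_J)\Big).$$
Finally, reveal both paths on the unit intervals of $[0,k]$, one interval at a time. We obtain a martingale that ends at $D_k(f)$ and has one increment $d_I$ for each dyadic $I\subset[0,k]$. Its initial value satisfies
$$|m_{\mathcal Q_0}|\le\sum_{J\in\mathcal Q_0}\Delta_J\preceq\tau+\Gamma. \tag{18}$$

Suppose that $I\in\mathcal Q$, of length $t\ge2$, is bisected into $I'$ and $I''$. Put
$$\tilde a_I=1-(1-a_{I'})(1-a_{I''}),\qquad\Pi^a=\prod_{J\in\mathcal Q\setminus\{I\}}(1-a_J),$$
and define $\tilde b_I$ and $\Pi^b$ in the same way. Then
$$d_I=\int f\,\Big[\big((\tilde a_I-a_I)-(\tilde b_I-b_I)\big)\Pi^a+(\tilde b_I-b_I)(\Pi^a-\Pi^b)\Big].$$
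Consequently $|d_I|\le Z_I+P_I$, where
$$Z_I=\Delta_I+\Delta_{I'}+\Delta_{I''}+\int_{O_I^c}(\tilde b_I+b_I),\qquad P_I=\int_{O_I}|\Pi^a-\Pi^b| .$$
The variable $P_I$ is measurable before the bisection. The integral in $Z_I$ is $t$-bounded and has mean at most $2Eo_I$. So (14) and (16) give
$$E\Psi(Z_I)\preceq|I|\,\tau/n. \tag{19}$$

For $|I|=1$, take $P_I=0$ and
$$Z_I=|Y(I)+Q|+|W(I)+\mathbb D(0,\rho)|+\int(a_I+b_I).$$
Again $|d_I|\le Z_I$, and (19) holds because $E\Psi(Z_I)\le C/\tau\le C\tau/n$.

For every real $y$,
$$e^{y-\min(|y|,y^2)}\le1+y+\min(|y|,y^2).$$
Apply this with $y=\pm d_I/\tau$, and put
$$V_k=\sum_I\big(\Psi(d_I)+E[\Psi(d_I)\mid\text{past}]\big).$$
Successive conditioning gives $E\exp\big((\pm\sum_Id_I-V_k)/\tau\big)\le1$. Summing over $k$ and the two signs, and applying Jensen's inequality, we get
$$E\max_{k\le n}\Big(\Big|\sum_Id_I\Big|-V_k\Big)_+\le\tau\log(1+2n). \tag{20}$$
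The filtration depends on $k$, but this does not affect (20).

### Step 5. Bounding $V_k$ uniformly in $k$

The variable $Z_I$ depends only on the two paths on $I$. Lemma 9 therefore gives
$$V_k\le4\sum_{I\subset[0,n]}\big(\Psi(Z_I)+E[\Psi(Z_I)\mid Y_{I^\pm},W_{I^\pm}]\big)+8\sum_{I\subset[0,k]}\Psi(P_I).$$
The first sum does not depend on $k$, and its mean is $\preceq\tau$ by (19).

When an interval $I$ of length $t$ is bisected, every member of the current partition belongs to $\mathcal I_t\cup\mathcal Q_0$. Also $|\Pi^a-\Pi^b|\le\min(1,\sum_J|a_J-b_J|)$. Hence $P_I\le P_I'+P_I''+P_I'''$, where
$$P_I'=\sum_{J\in\mathcal I_t:\,O_J\cap O_I\ne\emptyset}\Delta_J,\qquad P_I''=\int_{O_I}\min\Big(1,\sum_{J\in\mathcal I_t}(a_J+b_J)1_{O_J^c}\Big),\qquad P_I'''=\sum_{J\in\mathcal Q_0}\int_{O_I}|a_J-b_J| .$$
On $\Omega$, each point lies in at most $K$ of the sets $O_I$ with $|I|=t$. Also $P_I''\le|O_I|\preceq t$. Thus, on $\Omega$,
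$$\sum_{|I|=t}\Psi(P_I')\le K^3\,\Gamma,$$
$$\sum_{|I|=t}\Psi(P_I'')\preceq\min(1,t/\tau)\sum_{J\in\mathcal I_t}o_J,$$
$$\sum_{|I|=t}\Psi(P_I''')\le K\sum_{J\in\mathcal Q_0}\Delta_J\preceq\tau+\Gamma .$$
The final bounds in these three lines do not depend on $k$. Each has mean $\preceq\tau$, by (2), (16) and (17). There are $O(\ell)$ values of $t$, so $E[\max_kV_k;\Omega]\preceq\tau$.

Together with (18) and (20), this gives $E[\max_k|D_k(f)|;\Omega]\preceq\tau$. The variable $\max_k|D_k(f)|$ is $n$-bounded, so by Cauchy–Schwarz its expectation on $\Omega^c$ is $O(1)$. All the exponents of $\ell$ were absolute. This proves the maximal inequality.

It follows that
$$\sum_{m\ge1}\frac{E\max_{k\le2^m}|D_k(f)|}{\tau_{2^m}\,m^{C_0+2}}<\infty,$$
which gives the almost sure statement. ∎

## 6. Proof of Theorem 2

Let $(Q_i)$ be a Borel partition of the plane. Take $f=\sum_i\pm1_{Q_i}$ with independent random signs. Khintchine's inequality gives
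$$\sup_{|f|\le1}E\max_{k\le n}|D_k(f)|\ge c\,E\max_{k\le n}\Big(\sum_iD_k(1_{Q_i})^2\Big)^{1/2}. \tag{21}$$
Put $\ell=\log n$.

**The general bound.** Use the cells $x+Q$, $x\in\Lambda$. Put $\delta=\frac14|\mathbb D(0,\rho)\cap Q|$, and let $Z$ be the number of cells with $|B_n\cap(x+Q)|\in[\delta,3\delta]$. Since $A_n$ is a union of cells, each such cell has $|D_n(1_{x+Q})|\ge\delta$.

Let $r_1=\rho+\operatorname{diam}Q+1$ and $r_1<|x|\le\sqrt n$. The cell at $x$ is counted if the following happen in succession.

1. $W$ hits $\mathbb D(x,r_1)$ by time $n/2$.
2. During the next unit of time, $W$ stays within a small fixed distance of a prescribed radial path. This path moves towards $x$ until its sausage covers area $2\delta$ of the cell, and then retreats to distance $2r_1$.
3. $W$ then avoids $\mathbb D(x,r_1)$ for time $n$.

By the standard hitting estimates for planar Brownian motion, the successive conditional probabilities are at least $c/\ell$, $c$ and $c/\ell$. Thus $EZ\ge cn/\ell^2$. Also $EZ^2\le CE(1+\sup_{s\le n}|W_s|)^4\le Cn^2$. Hölder's inequality gives
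$$E\sqrt Z\ge(EZ)^{3/2}(EZ^2)^{-1/2}\ge c\sqrt n\,\ell^{-3},$$
and (21) applies.

**Power tails.** Let $X$ be symmetric. We first show that, uniformly in $y\ne0$,
$$s_n(y):=P\big(S_1,\dots,S_n\notin\{0,y\}\big)\ge c/\ell. \tag{22}$$
Time reversal and symmetry give
$$2\sum_{i=0}^Ns_i(y)=E\#(R_N+\{0,y\})\ge E\#R_N\ge cN/\log N.$$
The last inequality follows from $P(S_j=0)\le C/j$ and Cauchy–Schwarz. For $N=n^2$ the sum on the left is at most $n+n^2s_n(y)$. This proves (22).

Put $r=n^{1/p}$ and $t=\lfloor r^2/\ell^5\rfloor$. Fix $m\in[n/2,3n/4]$ and condition on a value of $X_m$ with $|X_m|>r$. Let $N^-$ and $N^+$ count the first visits to sites during $[m-t,m)$ and $[m,m+t)$.

Let $F$ be the event that the walk stays within $r/100$ of $S_{m-1}$ during the first window, and within $r/100$ of $S_m$ during the second. Kolmogorov's inequality gives $P(F^c)\le C\ell^{-5}$.

Take $i$ in the first window and $j$ in the second. By (22),
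$$P\big(S_j\notin\{S_i,\dots,S_{j-1}\}\big)\ge c/\ell-P(F^c)\ge c'/\ell .$$
Given the steps after time $i$, the points $S_0,\dots,S_{i-1}$ avoid $\{S_i,S_j\}$ with probability at least $c/\ell$, by (22) and time reversal. Hence $E[N^-N^+]\ge ct^2/\ell^2$. Since $N^\pm\le t$, the event
$$F_m=\{|X_m|>r\}\cap F\cap\{\min(N^-,N^+)\ge ct/\ell^2\}$$
has unconditional probability at least $c\ell^{-2}P(|X|>r)$, for suitably small constants.

The number of $m$ for which $F_m$ occurs is at most $\#\{m\le n:|X_m|>r\}$. The latter is binomial with mean $\asymp1$. The second moment method therefore gives $P(\bigcup_mF_m)\ge c\ell^{-4}$.

Now let $(Q_i)$ be a grid of squares of side $r/100$. On $F_m$ there are two squares, more than $r/2$ apart, each containing area at least $ct/\ell^2$ of $A_{m+t}\setminus A_{m-t-1}$.

Outside an event of probability $Cne^{-c\ell^5}$, every set $B_{m+t}\setminus B_{m-t-1}$ has diameter less than $r/2$. It then misses one of the two squares, say $Q_i$, and
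$$D_{m+t}(1_{Q_i})-D_{m-t-1}(1_{Q_i})\ge ct/\ell^2.$$
So the right side of (21) is at least $ct\ell^{-6}\ge c\,n^{2/p}\ell^{-11}$. The bound on $\tau_n$ was noted in Section 2. ∎

## 7. Proof of Theorem 3

We use three known facts about Brownian motion.

**(F1)** (Le Gall [10].) For every $k$, as $r\to0$,
$$|W[0,1]+\mathbb D(0,r)|+\sum_{j=1}^k\Big(-\frac1\pi\log\frac{\sqrt2e^{-\gamma_E}}r\Big)^{-j}\gamma_j(1,W)=o(|\log r|^{-k})\quad\text{in }L^2 .$$

**(F2)** ([3, Rescaling Lemma].) For $s>0$,
$$\gamma_j(1,W^{(s)})=s^{-1}\sum_{m=1}^j\binom{j-1}{m-1}\Big(\frac1{2\pi}\log\frac1s\Big)^{j-m}\gamma_m(s,W).$$

**(F3)** ([2]; see [3, §7] and [4, §10].) For each $j$ there is $\beta\in(0,1]$ such that, for all $r\ge1$ and $0<\delta\le1$,
$$\Big\|\sup_{s,t\le1,\ |s-t|\le\delta}|\gamma_j(s,W)-\gamma_j(t,W)|\Big\|_r\le C_{j,r}\,\delta^\beta .$$
In particular, $\gamma_j(1,W)$ has all moments.

### Part (a)

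Let $\mathcal E'_{k,n}$ be $\mathcal E_{k,n}$ with $v\#R_n$ replaced by $|B_n|$. It is defined for all large real $n$. By Theorem 1 and (3), $\mathcal E_{k,n}-\mathcal E'_{k,n}\to0$ a.s. and in $L^1$.

For $r=\rho/\sqrt n$ we have $\frac1\pi\log(\sqrt2e^{-\gamma_E}/r)=H_n$. So scaling and (F1) give $\mathcal E'_{m,n}\to0$ in $L^2$ for every $m$. It remains to prove that $\mathcal E'_{k,n}\to0$ a.s. We follow the interpolation argument of [3, 10].

Take $\beta$ valid for all $j\le k$. Choose $\alpha\in(0,1)$ with $\alpha k<\beta(1-\alpha)$, and put $n_i=\exp(i^\alpha)$. Choose $m$ with $2\alpha(m-k)>1$, and write
$$\mathcal E'_{k,n}=(\log n)^{k-m}\mathcal E'_{m,n}-(\log n)^k\sum_{k<j\le m}(-H_n)^{-j}\gamma_j(1,W^{(n)}).$$
Along $n_i$, the first term has summable second moments, and the second is $O(i^{-\alpha})$ in every $L^r$. Hence $\mathcal E'_{k,n_i}\to0$ a.s. The same moment bounds then show that $|B_{n_i}|/n_i\to0$ a.s.

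We have $n_i/n_{i-1}=1+O(i^{\alpha-1})$. By (F2) and (F3), the oscillation of $\sum_{j\le k}(-H_n)^{-j}\gamma_j(1,W^{(n)})$ over $[n_{i-1},n_i]$ is $O(i^{-\beta(1-\alpha)})$ in every $L^r$. By Borel–Cantelli it is a.s. $o((\log n_i)^{-k})$. Since $|B_n|$ is increasing, the convergence extends from the sequence $n_i$ to all $n$. ∎

### Part (b)

Here we assume only finite variance. The bounds on $\psi$, inequality (6) and formula (11) remain valid.

Let $c_*$ be the given constant, and define $\rho$ using $c_*$ in place of $c_X$. The hypothesis and (F1) give $vE\#R_n=E|B_n|+o(n/\log^kn)$. Passing to real times and to $Y$ costs $O(\sqrt t)$, so
$$vE\#Y[0,t]=E|B_t|+o(t/\log^kt).$$
Sum or integrate over $x$ the Laplace transforms of the hitting times. This shows that the two expectations have Laplace transforms
$$\frac1{\lambda^2g(\lambda)}\qquad\text{and}\qquad\frac1{\lambda^2u_\lambda(\rho)}+O(1/\lambda).$$
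Therefore $g(\lambda)=\frac1{2\pi}\log\frac1\lambda+c_*+o(|\log\lambda|^{2-k})$ as $\lambda\downarrow0$. By (11), $J(0+)$ exists and
$$J(0+)-J(1/t)=o\big((\log t)^{2-k}\big). \tag{23}$$

For $\lambda>0$,
$$-J'(\lambda)=\int_{\mathbb T}\Big(\frac1{(\lambda+\psi)^2}-\frac1{(\lambda+q)^2}\Big)d\xi\ \ge\ \int_{\mathbb T}\Big(\frac{2(q-\operatorname{Re}\psi)}{(\lambda+q)^3}-C\frac{|d|^2}{\omega^4}\Big)d\xi.$$
Put $m(r)=E[|X|^2\min(1,r^2|X|^2)]$. Since $\cos y-1+y^2/2\ge c\min(y^2,y^4)$, the average of $q-\operatorname{Re}\psi$ over the circle $|\xi|=r$ is at least $cr^2m(r)$. On that circle, (6) and Cauchy–Schwarz give, for any $b\ge1$,
$$|d|^2\le Cr^4\big(E[|X|^2;|X|>b]\,m(r)+b^2r^2\big).$$
Fix $b$ so large that the first term here is absorbed by the positive term of the integral. The region outside a fixed disc $\mathbb D(0,r_0)\subset\mathbb T$ contributes $O(1)$. So for small $\lambda$,
$$-J'(\lambda)\ge c\int_0^{r_0}\frac{r^3m(r)}{(\lambda+r^2)^3}\,dr-C\log\frac1\lambda\ \ge\ c\,\frac{m(\sqrt\lambda)}\lambda-C\log\frac1\lambda .$$
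We have $m(\sqrt\lambda)/\lambda\ge E[|X|^4/(1+\lambda|X|^2)]$, and the integral of this over $0<\lambda<1/t$ is $\varepsilon(t)$. Thus (23) implies $\varepsilon(t)=o((\log t)^{2-k})$.

Finally, $E[|X|^2\log|X|;|X|>t]\le\varepsilon(t)$. Integrating this tail bound gives $E|X|^2\log^r(1+|X|)<\infty$ for all $0<r<k-1$. ∎
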